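\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Generalized Euler-Poincar\'e equations on the circle, the sign of
the momentum and breakdown of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the role of the sign of the momentum in the periodic Cauchy
problem for generalized Euler-Poincar\'e equations on $\la$--densities.
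For the inertia operators $1-\pa_x^2$ and $\mu-\pa_x^2$ and every real
$\la>1$ we prove that a solution is global if and only if its initial
momentum does not change sign. Criteria of this type were known for
$\la=2$ and $\la=3$, where the equations are integrable. For $1-\pa_x^2$
we also show that all smooth solutions are global exactly when
$|\la|\le1$. For inertia operators of higher order we find smooth
solutions that break down whenever $\la\notin[-1,2]$.
\end{abstract}

\section{Introduction}

The action of the diffeomorphism group of $S^1=\RR/\ZZ$ on
$\la$--densities gives rise to the generalized Euler-Poincar\'e equations
\begin{equation}\label{eq}
\pa_tm+um'+\la u'm=0,\qquad m=\Phi u,
\end{equation}
where the inertia operator $\Phi$ is one of
\[
\Phi_r=\sum_{j=0}^r(-1)^j\pa_x^{2j}\quad(r\ge1),\qquad
\Phi_\mu=\mu-\pa_x^2,
\]
and $\mu(u)=\int_{S^1}u\,dx$. For $\Phi_1$ this is the $b$--family with
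$b=\la$, which contains the Camassa-Holm ($\la=2$) and Degasperis-Procesi
($\la=3$) equations. T\i\u{g}lay and Vizman \cite[Theorem 6.1]{TV} proved
that, for every $\Phi_r$ and every real $\la$, the solution is global if
the initial momentum $m_0$ is nonnegative. We ask when a sign condition is
necessary and when it can be removed.

Necessity has been established in integrable cases. McKean \cite{McK}
showed that a periodic solution of the Camassa-Holm equation breaks down
if $m_0$ changes sign. On the line the obstruction is a positive value of
$m_0$ to the left of a negative one. A proof for periodic $H^s$ data with
any number of sign changes is given in \cite{LLY}. Preston \cite{P}
obtained the criterion for $\Phi_\mu$ with $\la=2,3$, and recently Luo, Ye
and Yin \cite{LYY} obtained it for the Degasperis-Procesi equation on the
line. For other $\la>1$ the breakdown results known to us are sufficient
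conditions on the symmetry or the slope of the data, see \cite{EY},
\cite{Co}.

Our main result is the converse of the theorem of T\i\u{g}lay and Vizman
for $\Phi_1$ and $\Phi_\mu$, for every real $\la>1$ and all data in their
class: any change of sign of $m_0$ leads to breakdown, within an explicit
time. The proof compares the negative momentum on the two sides of a
particle and does not use integrability.

For $\Phi_1$ and $0\le\la\le1$ no sign condition is needed \cite{EY}.
Less is known for negative weights. Escher and Yin \cite{EY} have global
results for $\la=-1/(2n)$, and Guo and Ye \cite{GY} prove, on the line,
norm inflation in $H^{3/2}$ and global existence for one arrangement of
signs. We show that all smooth solutions are global for $-1\le\la<0$, and
that for $\la<-1$ both behaviours occur among data that change sign.

For $r\ge2$ the geodesic case $\la=2$ is globally well posed, see
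\cite{EK}. Continuation criteria, global results and ill-posedness for a
related fifth order family are in \cite{CY}. We know of no earlier example
of breakdown for \eqref{eq} with $r\ge2$. We give examples for all
$\la\notin[-1,2]$, within a class of odd data whose smooth members are all
global when $\la\in[-1,2]$.

\medskip

Section 2 recalls the local theory and the orbit invariant. In section 3
we prove the main theorem, using that the circle has length one. In
section 4 a different argument gives breakdown for every $\la>1$ on
circles of any length and on the line, for momenta with finitely many sign
changes. Section 5 treats negative weights and section 6 the operators of
higher order.

\section{The Cauchy problem and the orbit invariant}

In this section we collect known facts. Functions on $S^1$ are viewed as
periodic functions on $\RR$, and we set $r=1$ when $\Phi=\Phi_\mu$.
Throughout, $u_0\in H^s$ with $s>2r+\frac12$, so that $m_0=\Phi u_0$ is
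continuous. The next statement combines theorems 6.1, 6.2 and proposition
6.3 of \cite{TV}. For $\Phi_\mu$, which we use only with $\la>1$, see
\cite{LMT}.

\begin{theorem}\label{known}
Equation \eqref{eq} with $u(0)=u_0$ has a unique maximal solution
$u\in C([0,T),H^s)\cap C^1([0,T),H^{s-1})$. If $T<\infty$, then
$\|u(t)\|_{C^1}$ is unbounded on $[0,T)$. If $m_0\ge0$, then $T=\infty$.
\end{theorem}

We say that the solution \emph{breaks down} if $T<\infty$. The mean
$\mu=\int_{S^1}u\,dx=\int_{S^1}m\,dx$ is conserved. The reflection
$u(t,x)\mapsto-u(t,-x)$ preserves \eqref{eq}. Hence $m_0\le0$ also implies
$T=\infty$, and odd data give odd solutions.

Let $\ga$ be the flow of $u$, with $\ga(0,x)=x$, and let $\rho=\ga'$. It
is of class $C^2$ in $x$, and $\pa_t\rho=(u'\circ\ga)\rho$. Integrating
\eqref{eq} along the flow gives the orbit invariant
\cite[Proposition 3.1]{TV}
\begin{equation}\label{orbit}
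(m\circ\ga)\rho^\la=m_0.
\end{equation}
Put $p=m_0\rho^{1-\la}$. For any two particles $x,y$ it follows that
\begin{equation}\label{mass}
\int_{\ga(t,x)}^{\ga(t,y)}m=\int_x^yp,\qquad
\frac d{dt}\int_{\ga(t,x)}^{\ga(t,y)}m
=(1-\la)\int_{\ga(t,x)}^{\ga(t,y)}u'm.
\end{equation}

\begin{remark}\label{easy}
Since $\int_{S^1}\rho\,dx=1$, Jensen's inequality gives
$\|m\|_{L^1}\le\|m_0\|_\infty$ for $0\le\la\le1$. Thus $\|u\|_{C^1}$ is
bounded and all solutions are global in this range, for every $\Phi_r$.
\end{remark}

\paragraph{Odd data.}
In sections 5 and 6 we use data such that
\begin{equation}\label{odd}
m_0\text{ is odd},\qquad m_0\ge0\text{ on }[0,\tfrac12],\qquad
m_0\not\equiv0.
\end{equation}
The flow then fixes $0$ and $\frac12$, so by \eqref{orbit} these
properties persist. For $\la<0$ we also consider the condition
\begin{equation}\label{steep}
m_0(x)\ge\kappa x^\beta\text{ on }[0,x_0],\quad\text{for some }
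\kappa>0,\ 0<x_0\le\tfrac14,\ 0<\beta<-\la.
\end{equation}

\section{Necessity of the sign condition}

This section is devoted to our main theorem.

\begin{theorem}\label{main}
Let $\Phi=\Phi_1$ or $\Phi=\Phi_\mu$, let $\la>1$, and let
$u_0\in H^s(S^1)$ with $s>\frac52$. The solution of \eqref{eq} is global
if and only if $m_0$ does not change sign. If $m_0$ changes sign, then
\begin{equation}\label{life}
T\le\frac{16}{(\la-1)N}\Big(\frac{2\|m_0\|_\infty}{N}\Big)^{\la-1},
\qquad N=\min_\pm\,\max_I\Big(\pm\int_Im_0\,dx\Big),
\end{equation}
where $I$ ranges over the arcs of $S^1$.
\end{theorem}

The proof rests on a differential inequality, which we establish first.
By reflection we may assume $\mu\ge0$. Set $\si=\la-1$, and for a particle
$z$ define
\[
N_-(t,z)=\max_{x\le z}\Big(-\int_x^zp\Big),\qquad
N_+(t,z)=\max_{x\ge z}\Big(-\int_z^xp\Big).
\]
Both are nonnegative. The integral of $p$ over a period is $\mu\ge0$, so
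the maxima are attained within distance one of $z$.

\begin{proposition}\label{riccati}
For each $z$ the function $w(t)=\rho(t,z)^\si\,(N_--N_+)(t,z)$ is locally
Lipschitz on $[0,T)$, and
\[
\dot w\ge\frac\si8\,\rho(t,z)^{-\si}w^2\quad\text{almost everywhere}.
\]
\end{proposition}

\begin{proof}
Write $Z=\ga(t,z)$, $M(\xi)=\int_Z^\xi m$ and $\Omega=N_-+N_+$. By
\eqref{mass}, $N_-$ is the maximum of $M$ to the left of $Z$, and $-N_+$
is its minimum to the right. Since $M(\xi+1)=M(\xi)+\mu$,
\begin{equation}\label{range}
-N_+\le M\le N_-+\mu\quad\text{on }[Z,Z+1].
\end{equation}
We have $u''=U-m$, where $U=u$ for $\Phi_1$ and $U=\mu$ for $\Phi_\mu$.
We claim that
\begin{equation}\label{lower}
U\ge-\tfrac18\max(\Omega-\mu,0).
\end{equation}
This is clear for $\Phi_\mu$. The Green function of $\Phi_1$ is
$G(x)=\cosh(x-\frac12)/(2\sinh\frac12)$ on $[0,1]$. It satisfies
$G>\frac14$, $\int_0^1G'=0$ and $\int_0^1|G'|=\tanh\frac14<\frac14$.
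Integration by parts in $u=G*m$ gives
\[
u(\xi)=\mu\,G(\xi-Z)+\int_Z^{Z+1}G'(\xi-\eta)M(\eta)\,d\eta.
\]
In the integral we may subtract from $M$ the midpoint of the range in
\eqref{range}, which has length $\Omega+\mu$. Hence
$u\ge\frac14\mu-\frac18(\Omega+\mu)$, and \eqref{lower} follows.

Next let $X=\ga(t,x)$ for a fixed $x$. We insert
$u'(\xi)=u'(Z)+\int_Z^\xi U-M(\xi)$ and $m=M'$ in \eqref{mass} and
integrate by parts:
\begin{equation}\label{dM}
\frac1\si\frac d{dt}M(X)+u'(Z)M(X)
=\frac12M(X)^2-\int_Z^XU(\xi)\big(M(X)-M(\xi)\big)\,d\xi.
\end{equation}
Each of $N_\pm$ is the maximum over a compact set of a function that is
$C^1$ in $(t,x)$. So it is locally Lipschitz, and where it is
differentiable its derivative can be computed at any maximizing $x$, as
in \cite{CE}. At a time when both are differentiable, choose
$X_-\in[Z-1,Z]$ and $X_+\in[Z,Z+1]$ with $M(X_-)=N_-$ and $M(X_+)=-N_+$.
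Adding \eqref{dM} at these two points, and using
$\pa_t\log\rho(t,z)=u'(Z)$, we get
\[
\frac{\dot w}{\si\rho(t,z)^\si}=\frac{N_-^2+N_+^2}2
+\int_{X_-}^ZU\,(N_--M)\,d\xi+\int_Z^{X_+}U\,(M+N_+)\,d\xi.
\]
The weight $N_--M$ is nonnegative on $[Z-1,Z]$, the weight $M+N_+$ is
nonnegative on $[Z,Z+1]$, and
\[
\int_{Z-1}^Z(N_--M)\,d\xi+\int_Z^{Z+1}(M+N_+)\,d\xi=\Omega+\mu.
\]
By \eqref{lower} we conclude that
\[
\frac{\dot w}{\si\rho(t,z)^\si}
\ge\frac{\Omega^2}4-\frac18\max(\Omega-\mu,0)(\Omega+\mu)
\ge\frac{\Omega^2}8\ge\frac{(N_--N_+)^2}8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $m_0$ does not change sign, then $T=\infty$ by theorem \ref{known} and
reflection. Suppose that it does, and that $\mu\ge0$. Passing to
complementary arcs shows that $N=\max_I(-\int_Im_0)>0$. Removing a period
from an interval does not decrease $-\int m_0$, so $N$ is also the maximum
over all bounded intervals of $\RR$.

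Let $[a,z_0]$ be a maximizing interval. Then $N_-(0,z_0)=N$. Also
$N_+(0,z_0)=0$, since otherwise an extension of the interval would give a
larger value. The functions $N_\pm(0,\cdot)$ are Lipschitz with constant
$\|m_0\|_\infty$. Therefore $(N_--N_+)(0,z)\ge N/2$ on the interval $J$
centered at $z_0$ of length $|J|=N/(2\|m_0\|_\infty)\le\frac12$.

For $z\in J$, proposition \ref{riccati} shows that $w$ stays positive and
that
\[
\frac\si8\int_0^t\rho(t_1,z)^{-\si}dt_1
\le\frac1{w(0)}-\frac1{w(t)}\le\frac2N\qquad(t<T).
\]
On the other hand $\int_J\rho\,dz\le1$, so Jensen's inequality gives
$\frac1{|J|}\int_J\rho^{-\si}dz\ge|J|^\si$ at all times. Averaging the
last display over $J$ we obtain $\si t|J|^\si\le16/N$ for all $t<T$, which
is \eqref{life}.
\end{proof}

\begin{example}
For $\la=3$ and $\Phi=\Phi_1$, a solution of the Degasperis-Procesi
equation on $\RR/\ZZ$ is global exactly when $u_0-u_0''$ does not change
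sign. This is the periodic counterpart of \cite{LYY}. For $\Phi_\mu$ and
$\la=2,3$ we recover the criterion of \cite{P}.
\end{example}

\begin{remark}
The clock $\int\rho^{1-\la}dt$ comes from Liouville's equation, and has
been used for related equations in \cite{SS} and \cite{BPV}. For $\la=2$,
the proof in \cite{LLY} also ends by playing this clock against the length
of an interval. It first shows that a global solution has a velocity of
one sign, by a pointwise criterion for the Camassa-Holm equation. The
difference $N_--N_+$ allows us to avoid that step.
\end{remark}

\section{Other periods and the real line}

The constant in \eqref{lower} depends on the length of the circle. Here we
give a local argument, which requires a change of sign without infinitely
many others nearby.

\begin{theorem}\label{local}
Consider \eqref{eq} with $\Phi=\Phi_1$ and $\la>1$, on $\RR$ or on
$\RR/L\ZZ$ for any $L>0$. Suppose there are $x_-<z<x_+$ such that
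$m_0\ge0$ on $[x_-,z]$, $m_0\le0$ on $[z,x_+]$, and $m_0$ vanishes
identically on neither interval. Then there is no solution in
$C([0,\infty),H^s)\cap C^1([0,\infty),H^{s-1})$, $s>\frac52$.
\end{theorem}

\begin{proof}
Assume there is one. We take $z=0$ and $\si=\la-1$, and note that
\eqref{orbit} and \eqref{mass} remain valid.

\emph{A projective coordinate.} We remove the part of the motion generated
by the vector fields $1,e^{\pm x}$. Let $Z=\ga(t,0)$, $k=\rho(t,0)$,
$\xi=\ga(t,x)-Z$, and
\[
v=\frac k2\coth\frac\xi2-c,\qquad\dot c=-\frac k2u(Z),\qquad
a_\pm=c\pm\frac k2,
\]
with $c(0)$ to be chosen. Then
$v+a_\pm=ke^{\pm\xi/2}/(2\sinh\frac\xi2)$ has the sign of $x$. A bar will
denote evaluation at the integration variable $\bar x$. From $u''=u-m$ we
have
\[
u(Z+\xi)=u(Z)\cosh\xi+u'(Z)\sinh\xi
-\int_0^x\sinh(\xi-\bar\xi)\,\bar p\,d\bar x.
\]
Together with $\dot k=u'(Z)k$ this gives
\begin{equation}\label{vt}
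\pa_tv=\frac k{4\sinh^2\frac\xi2}\int_0^x\sinh(\xi-\bar\xi)\,\bar p\,d\bar x
=\frac12\sum_{a=a_\pm}\int_0^x(\bar v-v)\frac{v+a}{\bar v+a}\,\bar p\,d\bar x.
\end{equation}
Hence $v(x_+)$ is strictly decreasing and $v(x_-)$ strictly increasing in
time. The intervals $(v(x_-),v(x_+))$ are thus nested, and they contain
$-a_\pm$. We choose $c(0)$ so that all of them contain $0$. Their length
$D(t)$ is decreasing and exceeds $k$, $|a_\pm|$ and $|v(x_\pm)|$.

The function $\theta=1/v$ extends to an increasing $C^2$ function on
$[x_-,x_+]$ with $\theta(0)=0$, and
$\theta'=(\rho/k)(1+a_+\theta)(1+a_-\theta)$. So
\begin{equation}\label{pth}
p=k^{-\si}m_0\,(\theta')^{-\si}(1+a_+\theta)^\si(1+a_-\theta)^\si.
\end{equation}
Equation \eqref{vt} reads
$\pa_t\theta=-\frac12\sum_a\int_0^x(\theta-\bar\theta)
\frac{1+a\theta}{1+a\bar\theta}\bar p\,d\bar x$, whence
\begin{equation}\label{tht}
\pa_t\log\theta'=-\frac12\sum_{a=a_\pm}\int_0^x
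\frac{1+a(2\theta-\bar\theta)}{1+a\bar\theta}\,\bar p\,d\bar x.
\end{equation}
Let $x_-\le y_-\le0\le y_+\le x_+$. In \eqref{vt} at $x=x_\pm$ the
integrand has one sign, so we may restrict the integration to the interval
between $0$ and $y_\pm$. Since $|v(x_+)+a|+|v(x_-)+a|=D$, we obtain
\begin{equation}\label{Dt}
-\pa_t\log D\ge\min_{a\in\{a_+,a_-\}}\ \min_\pm\
\Big|\int_0^{y_\pm}\frac{1-v(x_\pm)\bar\theta}{1+a\bar\theta}\,
\bar p\,d\bar x\Big|.
\end{equation}

We now use the time $\tau=\int_0^tk^{-\si}dt_1$, which tends to infinity
because $k<D(0)$, and the quantity
\[
P(\tau,x)=-\int_0^x\bar m_0\,(\bar\theta')^{-\si}d\bar x\ge0.
\]
Let $[z_-,z_+]\subset(x_-,x_+)$ be the largest interval containing $0$ on
which $m_0$ vanishes. Then $P>0$ outside it, and $\theta(z_\pm)$ does not
depend on time.

\emph{The length $D$ tends to zero.} Fix a compact interval
$K\subset(\theta(0,x_-),\theta(0,x_+))$ containing $\theta(z_\pm)$ in its
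interior. For $\theta\in K$ the numbers $1+a_\pm\theta$ and
$1-v(x_\pm)\theta$ lie between positive constants, because the intervals
above are nested. By \eqref{pth}--\eqref{Dt} there is $C$ such that, as
long as $\theta(y_\pm)\in K$,
\[
|\pa_\tau\log\theta'|\le CP\ \text{ on }[y_-,y_+],\qquad
-\pa_\tau\log D\ge C^{-1}\min_\pm P(y_\pm).
\]
Fix $\delta>0$ with $e^{2C\si\delta}<2$ and $e^{2C\delta}\theta(z_\pm)$ in
the interior of $K$. For large $\tau_1$ choose $y_\pm$ with
$P(0,y_\pm)=\delta/\tau_1$; then $y_\pm\to z_\pm$ as $\tau_1\to\infty$.
While $\tau\le\tau_1$, $\theta(y_\pm)\in K$ and
$P(y_\pm)\le2\delta/\tau_1$, the function $\log\theta'$ has changed by at
most $2C\delta$ on $[y_-,y_+]$. This strictly improves the last two
conditions, so they hold up to $\tau_1$, and
$P(\tau_1,y_\pm)\ge\delta/(2\tau_1)$. Thus
$-\pa_\tau\log D\ge\delta/(2C\tau)$ for large $\tau$, and $D\to0$.

\emph{The rate of decay.} By \eqref{pth}--\eqref{Dt} there is $\ep>0$,
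depending only on $\la$, such that $D|\theta(y_\pm)|\le\ep$ implies
\[
0\le\pa_\tau\log\theta'\le1.1\,P\ \text{ on }[y_-,y_+],\qquad
-\pa_\tau\log D\ge0.9\min_\pm P(y_\pm).
\]
Since $\pa_\tau P=-\si\int_0^x(\pa_\tau\log\bar\theta')\bar P'\,d\bar x$,
it also implies $-0.55\,\si P^2\le\pa_\tau P\le0$ on $[y_-,y_+]$.

Choose $\tau_0$ with $e^{22/\si}D(\tau_0)|\theta(z_\pm)|<\ep$. For large
$\tau_1$ choose $y_\pm$ with $P(\tau_0,y_\pm)=20/(\si\tau_1)$. As long as
$\tau_0\le\tau\le\tau_1$ and $D|\theta(y_\pm)|\le\ep$, the function
$\theta'$ has grown by a factor at most $e^{22/\si}$ on $[y_-,y_+]$. Since
$y_\pm\to z_\pm$, the inequality $D|\theta(y_\pm)|<\ep$ therefore holds on
all of $[\tau_0,\tau_1]$. Consequently
\[
\frac1{P(\tau_1,y_\pm)}\le\frac{\si\tau_1}{20}+0.55\,\si\tau_1
=0.6\,\si\tau_1,
\]
and $-\pa_\tau\log D\ge3/(2\si\tau)$ for all large $\tau$. Then
$k<D\le C_1\tau^{-3/(2\si)}$, so
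$\dot\tau=k^{-\si}\ge C_1^{-\si}\tau^{3/2}$. This forces $\tau$ to become
infinite in finite time, a contradiction.
\end{proof}

\begin{remark}
If $m_0$ has locally finitely many sign changes, for instance if it is
real analytic, the hypothesis holds exactly when $m_0(x)>0>m_0(y)$ for
some $x<y$. On the line, with $m_0\in L^1$, the solution is global in all
other cases by \cite{EY} and \cite[Theorem 1.1]{GY}. So McKean's criterion
on the line holds for such data for every $\la>1$.
\end{remark}

\section{Densities of negative weight}

We return to $S^1=\RR/\ZZ$, with $\Phi=\Phi_1$ and $\alpha=-\la>0$. The
outcome now depends on how fast $m_0$ vanishes at its zeros.

\begin{theorem}\label{neg}
Let $m_0=|h|^{\beta-1}h$ with $h\in H^2(S^1)$ and $\beta\ge1$. If
$\beta>\alpha$ or $\beta=\alpha=1$, the solution is global. In particular,
for $-1\le\la<0$ every solution with $u_0\in H^4$ is global.
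\end{theorem}

\begin{theorem}\label{negblow}
If $m_0$ satisfies \eqref{odd} and \eqref{steep}, the solution breaks
down.
\end{theorem}

The first proof regularizes the conserved quantity
$\int|m|^{-1/\la}\big(1+(m'/\la m)^2\big)dx$ of Degasperis, Holm and Hone
\cite{DHH}, which diverges at simple zeros of $m$ when $\la\le-1$.

\begin{proof}[Proof of Theorem \ref{neg}]
For $0<\ep\le1$ put
\[
q=(h^2+\ep^2)^{1/2},\qquad f_0=q^{\beta/\alpha},\qquad
n=m_0/f_0^\alpha,\qquad f=f_0\rho.
\]
Then $|n|\le1$, and $m\circ\ga=nf^\alpha$ by \eqref{orbit}. Constants
below do not depend on $\ep$ or $t$. Define
\[
E=\int_{S^1}f_0\big((f'/f)^2+\rho^2\big)dx
=\int_{S^1}\Big(\frac{(f')^2}{f\rho}+f\rho\Big)dx.
\]
We have $\min f\le\int f\rho\le E$ and $\int|f'|\le E/2$, so
$\|m\|_\infty\le(2E)^\alpha$. Since $\pa_t(f'/f)=\rho\,(u-m)\circ\ga$,
\begin{align*}
\dot E&=2\int_{S^1}\big(f'\,(u-m)\circ\ga+f\,(u\circ\ga)'\big)dx\\
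&=-2\int_{S^1}nf^\alpha f'\,dx
=\frac2{1+\alpha}\int_{S^1}n'f_0^{1+\alpha}\rho^{1+\alpha}dx.
\end{align*}
Here $|n'|\le\beta\ep^2|h'|q^{-3}$, and
$f_0^{1+\alpha}=q^{\beta+\beta/\alpha}\le Cq^2$. Thus
$|n'|f_0^{1+\alpha}\le C\ep$. With $\Lambda(t)=\int_0^t\|u'\|_\infty dt_1$
we have $\int\rho^{1+\alpha}\le e^{\alpha\Lambda}$, and so
\[
E(t)\le E(0)+C\ep\,t\,e^{\alpha\Lambda(t)}.
\]
Let $\Psi(y)=\int_0^y(\eta^2+\ep^2)^{\frac\beta{2\alpha}-1}d\eta$. Then
\[
E(0)\le C+C\int_{S^1}(h')^2q^{\frac\beta\alpha-2}dx
=C-C\int_{S^1}h''\,\Psi(h)\,dx.
\]
If $\beta>\alpha$, this is bounded uniformly in $\ep$, and letting
$\ep\to0$ gives $\|m(t)\|_\infty\le C$. If $\beta=\alpha=1$, then
$E(0)\le C(1+\log\frac1\ep)$. For a given $t$ we take
$\ep=e^{-\Lambda(t)}$ and get
\[
\dot\Lambda(t)\le C\|m(t)\|_\infty\le C(1+t+\Lambda(t)).
\]
By Gronwall's inequality $\Lambda$, and hence $\|m\|_\infty$, is bounded
on bounded time intervals. In both cases $T=\infty$ by theorem
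\ref{known}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negblow}]
We work on $[0,\frac12]$, where $m\ge0$ and $u$ vanishes at the endpoints.
Solving $u-u''=m$ gives
\[
0\le u(\xi)\le u'(0)\sinh\xi,\qquad
u'(0)=\int_0^{1/2}\omega m\,d\xi,\qquad
\omega(\xi)=\frac{\sinh(\frac12-\xi)}{\sinh\frac12}.
\]
Let $k=\rho(t,0)$, so that $\dot k=u'(0)k\ge0$ and $k\ge1$. The first
inequality gives $\pa_t\log\tanh\frac\ga2\le\dot k/k$, and therefore
$\ga(t,x)\le2kx$.

Put $a=1+\alpha$, $\tau=\int_0^tk^adt_1$ and
$\Pi(t,x)=\int_0^{\ga(t,x)}m$. Since $u\ge0$, we have
$u'(\xi)\ge u'(0)-\int_0^\xi m$. So \eqref{mass} yields
$\pa_t\Pi\ge a\big(u'(0)\Pi-\frac12\Pi^2\big)$, that is
$\pa_t(k^a/\Pi)\le\frac a2k^a$. By \eqref{steep},
\[
\frac{k^a}{\Pi(t,x)}\le Cx^{-1-\beta}+\frac a2\tau\qquad(0<x\le x_0).
\]
Fix $\ep\in(0,x_0]$ with $\omega(2\ep)\ge\frac23$, and take $x=\ep/k$.
Then $\dot k/k\ge\frac23\Pi(t,x)$, hence
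\[
\dot\tau=k^a\le\Big(\frac{3a}4\tau+Ck^{1+\beta}\Big)\frac{\dot k}k.
\]
Choose $a_1$ with $\max(\frac{3a}4,1+\beta)<a_1<a$. Then
$\frac d{dt}(\tau k^{-a_1})\le Ck^{\beta-a_1}\dot k$, so
$\tau\le Ck^{a_1}$. Thus $\dot\tau\ge c\,\tau^{a/a_1}$ with $c>0$, which
is impossible on $[0,\infty)$.
\end{proof}

\begin{corollary}\label{tri}
For $\Phi=\Phi_1$ and smooth data:
\begin{enumerate}
\item if $\la>1$, the solution is global if and only if $m_0$ does not
change sign;
\item if $|\la|\le1$, every solution is global;
\item if $\la<-1$, the solution with $m_0=\sin2\pi x$ breaks down, while
the solution with $m_0=\sin^n2\pi x$ is global for every odd $n>|\la|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine theorems \ref{main}, \ref{neg} and \ref{negblow} with remark
\ref{easy}.
\end{proof}

\begin{remark}
Some extra regularity is needed in theorem \ref{neg}. If $-1\le\la<0$ and
$\frac52<s<\frac52+|\la|$, there are $H^s$ data satisfying \eqref{odd} and
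\eqref{steep}. The use of odd data of one sign, and the role of the order
of vanishing, are familiar from the De Gregorio equation \cite{EJ},
\cite{Ch}. For the thresholds $\la=\pm1$ compare the generalized
Proudman-Johnson equation \cite{SS}.
\end{remark}

\section{Inertia operators of higher order}

For $r\ge2$ the upper threshold for odd data moves from $\la=1$ to
$\la=2$.

\begin{theorem}\label{high}
Let $\Phi=\Phi_r$ with $r\ge2$, and let $m_0$ satisfy \eqref{odd}.
\begin{enumerate}
\item If $\la>2$, the solution breaks down.
\item If $\la\le2$ and $m_0(x)\le C(\sin2\pi x)^{-\la}$ on $(0,\frac12)$,
the solution is global. This bound is automatic for $\la\ge0$, and for
$\la\ge-1$ when $m_0$ is Lipschitz.
\item If $\la<0$ and \eqref{steep} holds, the solution breaks down.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\psi(x)=\sin2\pi x$ and $u=\sum_{n\ge1}u_n\sin2\pi nx$, so that
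\[
u_n=\frac4{e_n}\int_0^{1/2}m(\xi)\sin2\pi n\xi\,d\xi,\qquad
e_n=\sum_{j=0}^r(2\pi n)^{2j}.
\]
Let $A=u_1>0$ and $S=\int_0^tA\,dt_1$. On $[0,\frac12]$ we have $m\ge0$
and $|\sin2\pi n\xi|\le n\psi(\xi)$. Also $e_1/e_n\le1.1\,n^{-4}$. Hence
$|u_n|\le1.1\,n^{-3}A$ and $\sum_{n\ge2}n|u_n|\le\frac34A$. It follows
that
\[
\|u\|_{C^1}\le CA,\qquad u\ge\tfrac14A\psi\ \text{ on }[0,\tfrac12].
\]
For $0<x<\frac12$ let $y=\log\tan\pi\ga(t,x)$. Then $\psi(\ga)=\sech y$
and $\dot y=2\pi u(\ga)/\psi(\ga)\ge A$. In particular
$y\ge\log\tan\pi x+S$.

For $0<\vartheta<\pi$, the expression
\[
n\cos n\vartheta-\sin n\vartheta\cot\vartheta
=\sin\vartheta\,\frac d{d\vartheta}\frac{\sin n\vartheta}{\sin\vartheta}
\]
is bounded in absolute value by $2n$ and by $n^2\sin\vartheta$, hence by
$2n^{3/2}(\sin\vartheta)^{1/2}$. Summing over $n$ we find
\[
\Big|\pa_t\log\frac\rho{\psi(\ga)}\Big|
=\big|u'(\ga)-2\pi u(\ga)\cot2\pi\ga\big|
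\le CA\,\psi(\ga)^{1/2}\le C\dot y\,(\sech y)^{1/2}.
\]
The function $(\sech y)^{1/2}$ is integrable on $\RR$. Therefore
$\rho\asymp\psi(\ga)/\psi(x)$, where $\asymp$ means that the ratio lies
between positive constants independent of $t$ and $x$. By \eqref{orbit},
$A=\frac4{e_1}\int_0^{1/2}\psi(\ga)m_0\rho^{1-\la}dx$, so
\begin{equation}\label{A}
A\asymp\int_0^{1/2}m_0\,\psi(x)^{\la-1}\psi(\ga)^{2-\la}dx
\asymp\int_0^{1/2}m_0\,\psi(x)^\la\,\psi(\ga)^{1-\la}\rho\,dx.
\end{equation}

If $\la>2$, we restrict the first integral to a compact subinterval of
$(0,\frac12)$ on which $m_0>0$. There $\psi(\ga)\le Ce^{-S}$. Thus
$\dot S=A\ge c\,e^{(\la-2)S}$ with $c>0$, and $T<\infty$.

If $\la=2$, the first integral is constant. If $\la<2$ and
$m_0\psi^\la\le C$, the second is at most
$C\int_0^{1/2}\psi(\xi)^{1-\la}d\xi<\infty$. In both cases $\|u\|_{C^1}$
is bounded, so $T=\infty$.

Finally assume \eqref{steep}, and restrict the second integral to those
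$x$ with $\ga(t,x)\in[x_0/2,x_0]$. They satisfy $x\le x_0$ and $y\le0$,
hence $x\le e^{-S}$. Since $\beta+\la<0$, we get
$m_0(x)\psi(x)^\la\ge c\,x^{\beta+\la}\ge c\,e^{|\beta+\la|S}$. Thus
$\dot S\ge c_1e^{|\beta+\la|S}$ with $c_1>0$, and $T<\infty$.
\end{proof}

\begin{example}
The solution with $m_0=\sin2\pi x$ is global exactly for $-1\le\la\le1$
when $r=1$, and exactly for $-1\le\la\le2$ when $r\ge2$. So, for smooth
data, the sign condition in \cite[Theorem 6.1]{TV} cannot be dropped
outside these ranges.
\end{example}

\begin{remark}
We do not classify all data when $r\ge2$, or when $r=1$ and $\la<-1$. In
particular, for $r\ge2$ and $\la\in[-1,0)\cup(1,2)$ we do not know whether
every smooth solution is global.
\end{remark}

\end{document}
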